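\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\widehat{\Phi}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bf $q$-Dunkl operators and integral kernels\\[2mm] for the reflection groups $G(r,p,n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{quote}
We construct commuting $q$-analogues of the Dunkl operators of every group $G(r,p,n)$, with arbitrary multiplicities. This includes types $B$ and $D$ and all dihedral groups. The theorem of Baker and Forrester on the type $A$ kernel is extended to these groups, and the parameters for which the kernel exists are determined exactly. For $|q|<1$ an explicit product makes the kernel entire in its arguments and parameters together. No other finite reflection group has $q$-Dunkl operators built from multiplicative shifts.
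\end{quote}

\section{Introduction}

Our aim is to find the finite reflection groups whose Dunkl operators and Dunkl kernel \cite{D89,D91,DO} have $q$-analogues, and to describe the resulting kernels. The relevant groups turn out to be the groups $G(r,p,n)$, $p\mid r$. Among them are the symmetric group $G(1,1,n)$, the Weyl groups $G(2,1,n)$ and $G(2,2,n)$ of types $B$ and $D$, and the dihedral groups $G(r,r,2)$. Their Dunkl operators are \cite{DO}
\begin{equation}\label{classical}
\nabla_i=\frac{\partial}{\partial x_i}
+\sum_{j\ne i}\sum_{\zeta^r=1}\frac{k_\zeta}{x_i-\zeta x_j}(1-s_{ij}^\zeta)
+\frac1{x_i}\sum_{a=1}^{r-1}\kappa_a\pi_{i,a}.
\end{equation}
Here $s_{ij}^\zeta$ is the substitution $x_i\mapsto\zeta x_j$, $x_j\mapsto\zeta^{-1}x_i$, and $\pi_{i,a}$ projects onto the monomials $x^\alpha$ with $\alpha_i\equiv a \pmod r$. The sequence $\kappa_a$ has period $r/p$, and $\kappa_0=0$. The multiplicity $k_\zeta=k$ is constant, except that $k_\zeta=k+k'\zeta^{r/2}$ is allowed when $n=2$ and $p$ is even.

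We first recall the case $r=1$. For a node $s=(i,j)$, $1\le j\le\eta_i$, of a composition $\eta\in\mathbb N^n$ put $a(s)=\eta_i-j$ and
\begin{align*}
l(s)&=\#\{k>i: j\le\eta_k\le\eta_i\}+\#\{k<i: j\le\eta_k+1\le\eta_i\},\\
l'_i(\eta)&=\#\{k>i:\eta_k>\eta_i\}+\#\{k<i:\eta_k\ge\eta_i\},
\end{align*}
and set
\[
d_\eta=\prod_{s}(1-q^{a(s)+1}t^{l(s)+1}),\quad
d'_\eta=\prod_{s}(1-q^{a(s)+1}t^{l(s)}),\quad
e_\eta=\prod_{i}(qt^{n-l'_i(\eta)};q)_{\eta_i}.
\]
Baker and Forrester \cite{BF} introduced commuting $q$-Dunkl operators $D_i$, a raising operator $\Phi_q$, a lowering operator $\ph_q$, and the following series in non-symmetric Macdonald polynomials:
\begin{equation}\label{KA}
\K_A(x;y;q,t)=\sum_\eta\frac{d_\eta}{d'_\eta e_\eta}E_\eta(x;q,t)E_\eta(y;q^{-1},t^{-1}).
\end{equation}
Let $T_i$ be the Demazure--Lusztig operators, and let a tilde denote inversion of $q$ and $t$. Their main result reads as follows.

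\begin{thm}[{\cite[Theorem 5.2]{BF}}]\label{BFthm}
For generic $q,t$, the formal series $\K_A$ satisfies
\[
(a)\ \ (T_i^{\pm1})^{(x)}\K_A=\widetilde{T_i^{\mp1}}^{(y)}\K_A,\qquad
(b)\ \ \ph_q^{(x)}\K_A=\widetilde{\Phi_q}^{(y)}\K_A,\qquad
(c)\ \ D_i^{(x)}\K_A=y_i\K_A .
\]
\end{thm}

The closest later work is that of Braverman, Etingof and Finkelberg \cite{BEF}; see also \cite{FV}. They deform the partially spherical subalgebra of the Cherednik algebra of $G(r,1,n)$. Their commuting operators correspond to the powers $\nabla_i^r$ acting on polynomials in $x_1^r,\dots,x_n^r$, and they indicate how to obtain joint eigenfunctions from Cherednik's Fourier transform. The $\nabla_i$ themselves do not lie in that subalgebra when $r>1$. In rank one, $q$-analogues of $\nabla_1$ are known, for example \cite{BB}. Chen \cite{Chen} characterizes the symmetric hypergeometric series ${}_r\Phi_s(x,y;q,t)$, as formal series with generic parameters, by $q$-difference equations.

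Here we deform the operators \eqref{classical} themselves. After the preliminaries, we define the deformed operators and prove that they commute (Theorem \ref{commute}). We then study the pairing which they induce, and expand its reproducing kernel in Macdonald polynomials. Theorem \ref{main} extends Theorem \ref{BFthm} to all $G(r,p,n)$ and all multiplicities. It gives the exact set of parameters for which the kernel exists, and a uniqueness statement which holds at singular parameters too. Theorem \ref{entire} continues the kernel to all of $\C^n\times\C^n$ with an explicit denominator. Finally, Theorem \ref{nogo} shows that the list of groups cannot be enlarged.

Several ideas come from earlier work. Splitting polynomials by their exponents modulo $r$ is used in \cite{DO}; see \cite{BF2} for type $B$. The classical models for our results on singular parameters are \cite{O,DJO,DO}, and singular parameters of double affine Hecke algebras are studied in \cite{Ch}. Truncated divided differences like those in \eqref{Smon} occur in \cite{SSV}, where they are combined with the transpositions in a different way. A link between $r$-matrices and the Dunkl operators of $G(r,1,2)$ appears in \cite{J}.

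\section{Preliminaries}

Fix $r,n\ge1$ and $q\in\C^*$, and put $Q=q^r$. The other parameters are $t,c\in\C$ and a sequence $u_a\in\C$ of period $r$ with $u_0=1$. We consider two cases:
\begin{itemize}
\item[(I)] $c=0$;
\item[(II)] $n=2$, $r$ is even, $u_a$ has period $r/2$, and $c$ is arbitrary.
\end{itemize}
Case (II) accounts for the extra multiplicity $k'$. In each case $\Pi$ denotes the affine space of parameters $(t,u,c)$. We write $z_m=u_mq^m$, and $\PP_m$ for the homogeneous polynomials of degree $m$. The operator identities below are polynomial in the parameters, so we may assume $t\neq0$ when proving them.

Let $s_i=s^1_{i,i+1}$, let $\tau_i$ be the shift $x_i\mapsto qx_i$, and define operators on Laurent polynomials by
\begin{gather*}
Z_ix^\alpha=u_{\alpha_i}x^\alpha,\qquad (\om f)(x)=f(qx_n,x_1,\dots,x_{n-1}),\\
R_{ij}=1-\frac1r\sum_{\zeta^r=1}(1-t+c\,\zeta^{r/2})\frac{x_i}{x_i-\zeta x_j}(1-s_{ij}^\zeta),
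\qquad S_i=R_{i,i+1}s_i=s_iR_{i+1,i}.
\end{gather*}
The term containing $c$ is omitted in case (I). Put $c_j=1-t$ if $j\equiv0$, $c_j=c$ if $j\equiv r/2 \pmod r$, and $c_j=0$ otherwise. Summing a geometric progression and averaging over $\zeta$ gives
\begin{equation}\label{Smon}
S_i\,x_i^ax_{i+1}^b=x_i^bx_{i+1}^a+\sum_{j=1}^{a-b}c_j\,x_i^{b+j}x_{i+1}^{a-j},
\end{equation}
where $\sum_{j=1}^{\delta}$ means $-\sum_{j=\delta+1}^0$ if $\delta<0$. Finally let
\[
C_ix^\alpha=c_{\alpha_i-\alpha_{i+1}}x^\alpha,\qquad T_i=S_i-C_i .
\]
For $r=1$, $T_i$ is the Demazure--Lusztig operator of \cite{BF}, and $S_i=tT_i^{-1}$. We write $\sS_i,\sT_i,\boldsymbol\om$ for these $r=1$ operators in the variables $X_j=x_j^r$, with $q$ replaced by $Q$.

A polynomial $x^\ep f(X)$ with $\ep\in\{0,\dots,r-1\}^n$ is said to have \emph{colour} $\ep$. In case (I), \eqref{Smon} says that
\begin{equation}\label{colour}
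S_i\big(x^\ep f(X)\big)=
\begin{cases}x^{s_i\ep}\,\sS_if,&\ep_i\ge\ep_{i+1},\\ x^{s_i\ep}\,\sT_if,&\ep_i<\ep_{i+1}.\end{cases}
\end{equation}

\begin{lemma}\label{rels}
The $S_i$ satisfy the braid relations, and
\begin{gather}
S_ix_{i+1}=x_iT_i,\qquad T_ix_i=x_{i+1}S_i,\qquad S_iT_i=T_iS_i=t,\label{r1}\\
S_iZ_j=Z_{s_i(j)}S_i,\qquad \om Z_{j+1}=Z_j\om,\qquad \om S_{i+1}=S_i\om,\qquad \om^2S_1=S_{n-1}\om^2,\label{r2}
\end{gather}
where $Z_{n+1}=Z_1$, and $i\le n-2$ in the third relation of \eqref{r2}.
\end{lemma}

\begin{proof}
The first two relations in \eqref{r1} follow by splitting off the term $j=a-b$ in \eqref{Smon}. The operator $S_i$ changes the sign of $\alpha_i-\alpha_{i+1}$ modulo $r$, and $c_{-j}=c_j$. So $S_i$ commutes with $C_i$ and with $T_i$. The first two relations now show that $S_iT_i$ commutes with every $x_j$. Since $S_iT_i1=t$, the third relation follows. The relations \eqref{r2} are immediate from \eqref{Smon}.

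It remains to prove $S_iS_{i+1}S_i=S_{i+1}S_iS_{i+1}$, which arises only in case (I). Let $\alpha,\beta,\gamma$ be $+1$ or $-1$ according as $\ep_i\ge\ep_{i+1}$, $\ep_i\ge\ep_{i+2}$, $\ep_{i+1}\ge\ep_{i+2}$, respectively, hold or fail. By \eqref{colour} and $\sT_i=t\sS_i^{-1}$, the relation on colour $\ep$ is
\[
\sS_i^\gamma\sS_{i+1}^\beta\sS_i^\alpha=\sS_{i+1}^\alpha\sS_i^\beta\sS_{i+1}^\gamma .
\]
This is a consequence of the braid relation for the $\sS_i$ unless $\alpha=\gamma=-\beta$. That pattern is excluded by transitivity of the order.
\end{proof}

In case (I) the relation $S_i^2=t+C_iS_i$ is, up to normalization, the quadratic relation of the Yokonuma--Hecke algebra \cite{CP}.

We shall use three facts about $E_\eta=E_\eta(X;Q,t)$, taken from Section 2, equation (5.2) and Corollary 4.4 of \cite{BF}. Let $\sD_i$ be the type $A$ $q$-Dunkl operators in the variables $X$, and let $\sY_i=\sT_i\cdots\sT_{n-1}\boldsymbol\om\,\sS_1\cdots\sS_{i-1}$.
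\begin{itemize}
\item[(M1)] The $E_\eta$ are unitriangular in the monomials, and $\sY_iE_\eta=Q^{\eta_i}t^{n-1-l'_i(\eta)}E_\eta$.
\item[(M2)] $\sT_iE_\eta$ is a linear combination of $E_\eta$ and $E_{s_i\eta}$.
\item[(M3)] $\sT_1\cdots\sT_{n-1}\sD_nE_\eta$ is a multiple of $E_{(\eta_n-1,\eta_1,\dots,\eta_{n-1})}$, and is zero if $\eta_n=0$.
\end{itemize}
These facts and Theorem \ref{BFthm} hold over $\C(t)$ whenever $Q$ is not a root of unity, since the joint eigenvalues in (M1) are then distinct.

\section{$q$-Dunkl operators}

We define
\begin{equation}\label{Ddef}
D_i=x_i^{-1}\big(1-Z_i\,R_{i,i+1}\cdots R_{i,n}\;\tau_i\;R_{i,1}\cdots R_{i,i-1}\big),\qquad 1\le i\le n .
\end{equation}
Each of $Z_i$, $R_{ij}$, $\tau_i$ changes a polynomial by a multiple of $x_i$. Hence $D_i$ maps $\PP_m$ to $\PP_{m-1}$. Put $t=q^{rk}$, $c=(1-q)rk'$ and $u_a=q^{\kappa_a}$. Expanding each factor to first order in $1-q$ then gives
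\begin{equation}\label{limit}
\lim_{q\to1}\frac{D_i}{1-q}=\nabla_i .
\end{equation}
Since $s_i\cdots s_{n-1}\om s_1\cdots s_{i-1}=\tau_i$, we also have
\begin{equation}\label{DL}
D_i=x_i^{-1}(1-Z_iL_i),\qquad L_i=S_i\cdots S_{n-1}\,\om\,S_1\cdots S_{i-1}.
\end{equation}
For $r=1$ these are the operators of \cite[Section 3, Remark 2]{BF}.

\begin{lemma}\label{Drels}
For $1\le i\le n-1$ and $j\ne i,i+1$,
\[
D_iS_i=T_iD_{i+1},\quad D_{i+1}T_i=S_iD_i,\quad D_jS_i=S_iD_j,\quad
D_i\om=\om D_{i+1},\quad D_n\om=q\,\om D_1 .
\]
\end{lemma}

\begin{proof}
The identities $L_iS_i=S_iL_{i+1}$ and $L_n\om=\om L_1$ hold by definition. The braid relations and $\om S_{i+1}=S_i\om$ give $L_jS_i=S_iL_j$ for $j\ne i,i+1$. By \eqref{r2},
\[
\om L_{i+1}=S_i\cdots S_{n-2}\,\om^2S_1\cdots S_i=S_i\cdots S_{n-1}\,\om^2S_2\cdots S_i=L_i\om .
\]
Combine these with $x_i^{-1}S_i=T_ix_{i+1}^{-1}$, $\om x_{i+1}=x_i\om$, $\om x_1=qx_n\om$ and the rules for $Z_j$ in \eqref{r2}. This gives every relation but the second. That one follows from the first and $S_iT_i=t$.
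\end{proof}

\begin{thm}\label{commute}
The operators $D_1,\dots,D_n$ commute.
\end{thm}

\begin{proof}
Let $n\geq2$. Write $S,T,C$ for $S_{n-1},T_{n-1},C_{n-1}$, and put $U=Z_n\om S_1\cdots S_{n-2}$. Then
\[
D_n=x_n^{-1}(1-US),\qquad D_{n-1}=x_{n-1}^{-1}(1-SU).
\]
From $Ux_n^{-1}=x_{n-1}^{-1}U$ and $Sx_{n-1}^{-1}=x_n^{-1}T$ we get
\begin{equation}\label{DD}
\begin{split}
x_{n-1}x_nD_nD_{n-1}&=(1-UT)(1-SU),\\
x_{n-1}x_nD_{n-1}D_n&=(1-TU)(1-US).
\end{split}
\end{equation}
The difference of the right sides is $[U,C]+tU^2-TU^2S$. The operator $U$ changes the sign of $\alpha_{n-1}-\alpha_n$ modulo $r$, so $[U,C]=0$. Next,
\[
U^2=Z_nZ_{n-1}\,\om^2\,\Xi,\qquad \Xi=(S_2\cdots S_{n-1})(S_1\cdots S_{n-2}),
\]
and the braid relations give $\Xi S_{n-1}=S_1\Xi$. By \eqref{r2}, $U^2$ commutes with $S$, so $TU^2S=tU^2$. Thus $[D_{n-1},D_n]=0$.

By Lemma \ref{Drels}, $D_i=t^{-1}T_iD_{i+1}T_i$, and $D_n$ commutes with $T_1,\dots,T_{n-2}$. So $D_n$ commutes with every $D_i$. Conjugation by powers of $\om$ gives the remaining pairs.
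\end{proof}

\section{Raising/lowering operators and the pairing}

Theorem \ref{commute} allows us to define a pairing between $\C[x]$ and $\C[y]$:
\[
\ip fg=\big(g(D_1,\dots,D_n)f\big)(0).
\]
It satisfies $\ip{D_if}g=\ip f{y_ig}$, and different degrees are orthogonal. Let $\Gamma_m$ be its matrix on the monomials of degree $m$. The entries of $\Gamma_m$ are polynomials on $\Pi$. If $t=1$, $c=0$ and all $u_a=1$, then $D_i=x_i^{-1}(1-\tau_i)$. So if $q$ is not a root of unity, then for generic parameters $\Gamma_m$ is invertible and $D_i:\PP_{m}\to\PP_{m-1}$ is onto.

On $\C[y]$ we use the mirror images of our operators under the reversal $\iota: y_j\mapsto y_{n+1-j}$:
\[
S_i^*=\iota S_{n-i}\iota=s_iS_is_i,\qquad T_i^*=s_iT_is_i,\qquad
\om^*=\iota\om\iota,\qquad D_i^*=\iota D_{n+1-i}\iota .
\]
Thus $(\om^*g)(y)=g(y_2,\dots,y_n,qy_1)$. The lowering and raising operators are
\[
\ph=T_1\cdots T_{n-1}D_n,\qquad \Phi^*=y_nT^*_{n-1}\cdots T^*_1 .
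\]
For $r=1$ we have $T_i^*=\widetilde{T_i^{-1}}$, $\ph=\ph_q$ and $\Phi^*=\widetilde{\Phi_q}$.

\begin{prop}\label{adjoint}
For all parameters, $\ip{Af}g=\ip f{A'g}$ for each of the pairs
\[
(A,A')=(S_i,S_i^*),\quad(T_i,T_i^*),\quad(\om,\om^*),\quad(\ph,\Phi^*),\quad(x_i,D_i^*).
\]
\end{prop}

\begin{proof}
By \eqref{Smon}, each $R_{jk}$ preserves the differences of exponents modulo $r$. It also preserves the exponents themselves modulo $r$ in case (I), and modulo $r/2$ in case (II). Hence $C_i$ and $Z_i$ are their own adjoints. In particular, in each degree the claims for $S_i$ and $T_i$ are equivalent. They are clear in degree $0$. By induction on the degree, Lemma \ref{Drels} and the mirror image of \eqref{r1},
\begin{align*}
\ip{S_if}{y_ig}&=\ip{T_iD_{i+1}f}g=\ip f{y_{i+1}T_i^*g}=\ip f{S_i^*y_ig},\\
\ip{T_if}{y_{i+1}g}&=\ip{S_iD_if}g=\ip f{y_iS_i^*g}=\ip f{T_i^*y_{i+1}g}.
\end{align*}
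For $y_jg$ with $j\neq i,i+1$ use $D_jS_i=S_iD_j$. The claim for $\om$ follows by the same induction from the last two relations of Lemma \ref{Drels}. The claim for $\ph$ is now clear.

By \eqref{DL}, the adjoint of $x_iD_i=1-Z_iL_i$ is therefore $y_iD_i^*$. That is, $\ip{x_iD_if}g=\ip{D_if}{D_i^*g}$. As $D_i$ is generically onto, the last claim holds generically. It is a polynomial identity, so it always holds.
\end{proof}

\section{Kernels}

By a \emph{kernel} we mean a formal power series $\K=\sum_\beta F_\beta(x)y^\beta$ such that
\begin{equation}\label{eig}
D_i^{(x)}\K=y_i\K\quad(1\le i\le n),\qquad \K(0;y)=1 .
\end{equation}
These conditions imply $\ip{F_\beta}{y^\gamma}=\delta_{\beta\gamma}$. Conversely, a basis dual to the monomials gives a solution of \eqref{eig}. So a kernel exists if and only if every $\Gamma_m$ is invertible. It is then unique. It is a sum of parts $\K^{[m]}$ of bidegree $(m,m)$, whose coefficients are the entries of $\Gamma_m^{-1}$, and
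\begin{equation}\label{AK}
A^{(x)}\K=A'^{(y)}\K\qquad\text{for each pair $(A,A')$ of Proposition \ref{adjoint}.}
\end{equation}
By \eqref{limit}, $\K((1-q)x;y)$ tends coefficientwise to the Dunkl kernel of $G(r,p,n)$ whenever the latter exists.

Until Theorem \ref{main} we assume that $q$ is not a root of unity, and regard the coefficients of $\K$ as rational functions on $\Pi$. We begin with the analogue of the series \eqref{KA}. From now on $d_\eta,d'_\eta,e_\eta$ are taken with $Q$ in place of $q$, and
\[
b_{\eta,\ep}=\prod_{i=1}^n\ \prod_{\substack{1\le m\le r\eta_i+\ep_i\\ r\nmid m}}\big(1-z_mt^{\,n-1-l'_i(\eta)}\big).
\]

\begin{prop}\label{series}
In case (I), $\K=\sum_\ep x^\ep y^\ep\K_\ep$, the sum being over all colours. For $\ep_1\ge\dots\ge\ep_n$,
\begin{equation}\label{Kep}
\K_\ep=\sum_\eta\frac{d_\eta}{d'_\eta\,e_\eta\,b_{\eta,\ep}}\,
E_\eta(x_1^r,\dots,x_n^r;Q,t)\,E_\eta(y_1^r,\dots,y_n^r;Q^{-1},t^{-1}).
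\end{equation}
The other components are determined by
\begin{equation}\label{Kswap}
\sS_i^{*(y)}\K_{s_i\ep}=\sS_i^{(x)}\K_\ep\qquad(\ep_i\ge\ep_{i+1}).
\end{equation}
\end{prop}

\begin{proof}
Different colours are orthogonal, which gives the decomposition. Equation \eqref{Kswap} is \eqref{AK} for $S_i$, rewritten by means of \eqref{colour}. In the rest of the proof unstarred operators act on $X$, and $\mathbf e_i$ is the $i$th unit vector.

Let $\ep$ be weakly decreasing with $\ep_i>\ep_{i+1}$, where $\ep_{n+1}=0$. By \eqref{colour}, $Z_iL_i$ acts on colour $\ep$ as $z_{\ep_i}\sY_i$. So the equation $(1-Z_iL_i)\K=x_iy_i\K$ gives
\begin{equation}\label{step}
(1-z_{\ep_i}\sY_i)\K_\ep=\K_{\ep-\mathbf e_i}.
\end{equation}
By (M1), this reduces \eqref{Kep} to the case $\ep=0$.

The colour $0$ part of the equation for $i=1$ is $\sD_1\K_0=y_1^r\K_{(r-1)\mathbf e_1}$. Together with \eqref{step} it gives
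\[
\psi(\sY_1)\sD_1\K_0=y_1^r\K_0,\qquad \psi(v)=\prod_{a=1}^{r-1}(1-z_av).
\]
Define $\sB E_\eta=b_{\eta,0}E_\eta$. The number $b_{\eta,0}$ is unchanged by permuting the parts of $\eta$, so $\sB$ commutes with the $\sT_i$ by (M2). For $\nu=(\eta_n-1,\eta_1,\dots,\eta_{n-1})$, the ratio $b_{\eta,0}/b_{\nu,0}$ is the eigenvalue of $\psi(\sY_1)$ on $E_\nu$. Since
\[
\sD_1=t^{1-n}(\sT_1\cdots\sT_{n-1}\sD_n)\,\sT_{n-1}\cdots\sT_1,
\]
(M3) shows that $\sD_1\sB=\sB\,\psi(\sY_1)\sD_1$.

Thus $F=\sB\K_0$ satisfies $\sD_1F=y_1^rF$ and $\sS_iF=\sS_i^*F$. The relations $t\sD_{i+1}=\sS_i\sD_i\sS_i$ and $ty_{i+1}^r=\sS_i^*y_i^r\sS_i^*$ then give $\sD_iF=y_i^rF$ for all $i$. By uniqueness of the kernel for $r=1$ and Theorem \ref{BFthm}(c), $F$ is the series \eqref{KA} in the variables $x_j^r,y_j^r$. This is \eqref{Kep} for $\ep=0$.
\end{proof}

The poles of $\K$ on $\Pi$ are governed by the product
\begin{equation}\label{N}
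N=\prod_{j=1}^n\left(\frac{(Qt^j;Q)_\infty}{(Qt;Q)_\infty}\prod_{a=1}^{r-1}(z_at^{j-1};Q)_\infty\right)
\prod_{\substack{m\ge1\\ m\equiv r/2\ (\mathrm{mod}\ r)}}\left(1-\frac{c^2q^m}{(1-tq^m)^2}\right),
\end{equation}
whose last factor is absent in case (I). Each denominator $1-tq^m$ cancels against an equal factor or against a factor $1-t^jq^{jm}$ of the numerator. So $N$ is entire on $\Pi$ if $|q|<1$. For any $q$ which is not a root of unity, only finitely many factors vanish at a given point. Hence the zeros of $N$ and their orders make sense even when the product diverges.

We call the zeros of $N$ \emph{singular}. In case (I) a point is singular exactly when one of the following holds:
\begin{itemize}
\item $Q^mt^j=1$ for some $m\ge1$ and $2\le j\le n$, and $t\notin\{Q^{-1},Q^{-2},\dots\}$;
\item $u_mq^mt^j=1$ for some $m\ge1$ with $r\nmid m$ and some $0\le j\le n-1$.
\end{itemize}

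Fix a point of $\Pi$. Join it by a line to a point whose coordinates are algebraically independent over $\mathbb Q(q)$. Let $\sigma$ be a coordinate on this line which vanishes at the fixed point, and let $\ord$ be the order of vanishing at $\sigma=0$.

\begin{lemma}\label{det}
$\displaystyle\lim_{m\to\infty}\frac{\ord\det\Gamma_m}{\dim\PP_m}=\ord N$.
\end{lemma}

\begin{proof}
\emph{Case (I).} The operators $\sS_i$ and $\sS_i^*$ have the same determinant in each degree. So Proposition \ref{series} and (M1) give
\[
\det\Gamma_m=\prod_{r|\eta|+|\ep|=m}\frac{d'_\eta\,e_\eta\,b_{\eta,\ep^+}}{d_\eta},
\]
where $\ep^+$ is the decreasing rearrangement of $\ep$. There are $\dim\PP_m$ terms. Choose $M$ so that no factor $1-z_kt^j$ with $k>rM$ and $0\le j\le n$ vanishes at $\sigma=0$. Then the orders of the terms are bounded independently of $\eta$ and $\ep$.

Suppose that all parts of $\eta$, and all differences $|\eta_i-\eta_j|$ with $i\ne j$, exceed $M$. Every node with $a(s)<M$ then has $l(s)=0$. Hence $\ord d'_\eta=0$ and $\ord d_\eta=n\ord(Qt;Q)_\infty$. The numbers $l'_i(\eta)$ are a permutation of $0,\dots,n-1$, so $e_\eta b_{\eta,\ep^+}$ has the order of the numerator of \eqref{N}. Such a term therefore has order $\ord N$. The number of other terms is $o(\dim\PP_m)$.

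\emph{Case (II).} We use the notation of the proof of Theorem \ref{commute}, so that $Ux_1^ax_2^b=z_ax_1^bx_2^a$. Filter $\PP_m$ by $|a-b|$. On the quotient spanned by $x_1^ax_2^b$ and $x_1^bx_2^a$ with $a>b$, both $US$ and $TU$ are triangular with eigenvalues $z_b$ and $tz_a$. On $x_1^ax_2^a$ they act by $z_a$ and $tz_a$ respectively. By \eqref{DD}, the determinant of $D_1D_2x_1x_2$ on $\PP_{m-2}$ is
\[
\Lambda_m=\prod_{a+b=m,\ a,b\ge1}(1-z_{\min(a,b)})(1-tz_{\max(a,b)}).
\]
Modulo $x_1x_2$ we have $Sx_1^m\equiv x_2^m+c_mx_1^m$ and $Sx_2^m\equiv tx_1^m$ for $m\ge1$. Generically $1-US$ and $1-SU$ are invertible on $x_1x_2\PP_{m-2}$. So the null spaces of $D_2$ and $D_1$ in $\PP_m$ are spanned, respectively, by polynomials
\[
h_m\equiv x_1^m+\beta_mz_mx_2^m,\qquad h'_m\equiv x_2^m+\beta_mx_1^m,\qquad \beta_m=\frac{c_m}{1-tz_m}.
\]
Put $h_0=h_0'=1$. Since $D_1$ and $D_2$ commute, comparison of one coefficient gives
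\[
D_1h_m=\gamma_mh_{m-1},\qquad D_2h'_m=\gamma_mh'_{m-1},\qquad \gamma_m=(1-tz_m)(1-\beta_m^2z_m).
\]
The pairing of $h_m$, $h_m'$, $x_1x_2\PP_{m-2}$ with $y_1^m$, $y_2^m$, $y_1y_2\PP_{m-2}$ is block triangular, whence
\[
(1-\beta_m^2z_m)\det\Gamma_m=(\gamma_1\cdots\gamma_m)^2\,\Lambda_m\det\Gamma_{m-2}.
\]
For $r\mid m$ we have $\gamma_m=(1-q^m)(1-t^2q^m)/(1-tq^m)$. So $\prod_{m\ge1}(1-z_m)\gamma_m$ has the same factors as $N$, apart from non-zero constants. Hence $\ord\det\Gamma_m-\ord\det\Gamma_{m-2}=2\ord N$ for large $m$, while $\dim\PP_m=m+1$.
\end{proof}

The individual terms of \eqref{Kep} have many poles which are not zeros of $N$. The next lemma shows that all of them cancel. It uses Jantzen's filtration \cite{Jan}.

\begin{lemma}\label{pole}
The largest order of a pole at $\sigma=0$ among the coefficients of $\K$ is exactly $\ord N$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of the line at $\sigma=0$. Let $J^k\subset\C[x]$ be the reduction modulo $\sigma$ of
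\[
\{f\in\mathcal O[x]:\ \ip fg\in\sigma^k\mathcal O\text{ for all }g\in\mathcal O[y]\}.
\]
By the Smith normal form, $\dim(J^k\cap\PP_m)$ is the number of elementary divisors of $\Gamma_m$ which are divisible by $\sigma^k$. Therefore
\[
\ord\det\Gamma_m=\sum_{k\ge1}\dim(J^k\cap\PP_m),
\]
and the supremum of the pole orders of the $\Gamma_m^{-1}$ is $k_0=\sup\{k:J^k\ne0\}$.

By the last pair in Proposition \ref{adjoint}, each $J^k$ is a homogeneous ideal. A non-zero homogeneous ideal contains all multiples of some homogeneous polynomial. So $\dim(J^k\cap\PP_m)/\dim\PP_m\to1$ whenever $J^k\neq0$. The limit in Lemma \ref{det} is thus $k_0$.
\end{proof}

We can now prove the extension of Theorem \ref{BFthm}.

\begin{thm}\label{main}
Let $q\in\C^*$, and fix a point of $\Pi$, in case (I) or (II). A kernel $\K$ exists if and only if $q$ is not a root of unity and the point is not singular. It is then unique, and
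\begin{align*}
(a)&\quad T_i^{(x)}\K=T_i^{*(y)}\K,\qquad S_i^{(x)}\K=S_i^{*(y)}\K,\\
(b)&\quad \ph^{(x)}\K=\Phi^{*(y)}\K,\\
(c)&\quad D_i^{(x)}\K=y_i\K,\qquad D_i^{*(y)}\K=x_i\K,\\
(d)&\quad \om^{(x)}\K=\om^{*(y)}\K,\qquad \K(x;y)=\K(y_n,\dots,y_1;x_n,\dots,x_1).
\end{align*}
Moreover, if $q$ is not a root of unity, then at every point of $\Pi$, singular or not, the formal power series solutions of (c) form a space of dimension exactly one.
\end{thm}

\begin{proof}
If $q^k=1$, then $\sum_ix_i^{rk}$ is annihilated by every $D_i$, so $\Gamma_{rk}$ is not invertible. Otherwise Lemma \ref{pole} shows that all $\Gamma_m$ are invertible exactly when $\ord N=0$. Properties (a), (b), (c) and the first half of (d) are \eqref{eig} and \eqref{AK}. Exchanging $x_j$ with $y_{n+1-j}$ interchanges the two halves of (c). So the second half of (d) follows from uniqueness.

At an arbitrary point, the value of $\sigma^{\ord N}\K$ at $\sigma=0$ is a non-zero solution of (c), by Lemma \ref{pole}. We show that any two non-zero solutions $F,F'$ are proportional. The system (c) respects the grading by $\deg_x-\deg_y$, so we may take each of $F,F'$ homogeneous for it.

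Let $\mathcal M$ be the graded dual of $\C[y]$. It is a graded $\C[x]$-module under $x_i\lambda=\lambda\circ D_i^*$. By (c), the maps $\lambda\mapsto\lambda^{(y)}F$ and $\lambda\mapsto\lambda^{(y)}F'$ are non-zero homomorphisms $\mathcal M\to\C[x]$. The module $\mathcal M$ has the same Hilbert function as $\C[x]$, so it has no free graded submodule of rank two. Hence $\mathcal M\otimes\C(x)$ has dimension at most one, and $F'=hF$ with $h\in\C(x)$. The same argument with $x$ and $y$ exchanged gives $h\in\C(y)$. So $h$ is constant.
\end{proof}

For the rest of this section let $0<|q|<1$. Put $\Sigma=Z_1S_1\cdots S_{n-1}$ and $B(v)=(1-x_1v)^{-1}\Sigma$, acting on $x$. By (c) for $i=1$, \eqref{DL} and (d),
\begin{equation}\label{fe}
\K(x;y)=B(y_1)\,\K(x;y_2,\dots,y_n,qy_1).
\end{equation}
Applying this $n$ times gives $\K(x;y)=\mathcal B(y)\K(x;qy)$, where $\mathcal B(y)=B(y_1)\cdots B(y_n)$. This leads to an extension of Euler's product $1/(xy;q)_\infty$ for the $q$-exponential.

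\begin{prop}\label{product}
In case (I), let $0\le t\le1$ and $|u_a|\le1$. Then, coefficientwise,
\[
\K(x;y)=\lim_{k\to\infty}\mathcal B(y)\mathcal B(qy)\cdots\mathcal B(q^ky)\,1 .
\]
Also, $\K$ is the only solution of \eqref{fe} of the form $1+\sum_{m\ge1}F^{[m]}$ with $F^{[m]}$ of bidegree $(m,m)$.
\end{prop}

\begin{proof}
These parameters are not singular. Filter the monomials $x^\alpha$ by $\sum\alpha_j^2$. By \eqref{Smon}, on the associated graded space $S_i$ is block diagonal with blocks $(1)$ and
$\left(\begin{smallmatrix}c_{a-b}&t\\1&0\end{smallmatrix}\right)$.
These blocks and $Z_1$ have absolute row sums at most $1$. So $\Sigma$ has spectral radius at most $1$ on each $\PP_m$.

The map $F(x;y)\mapsto\mathcal B(y)F(x;qy)$ fixes $\K$. It sends $F^{[m]}$ to $q^m\Sigma^nF^{[m]}$ plus a linear function of $F^{[0]},\dots,F^{[m-1]}$. For $m\ge1$ the spectral radius of $q^m\Sigma^n$ is less than $1$. By induction on $m$, the iterates of any series of the stated form converge to $\K$.
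\end{proof}

Define
\[
\Delta(x,y)=\prod_{i=1}^n(1-x_iy_i)\prod_{i<j}(1-x_i^ry_j^r)\prod_{i,j=1}^n(Qx_i^ry_j^r;Q)_\infty .
\]

\begin{thm}\label{entire}
Let $0<|q|<1$. In both cases (I) and (II), the series $N\Delta\K$ defines an entire function on $\C^n\times\C^n\times\Pi$. At no point of $\Pi$ does it vanish identically in $(x,y)$.

In case (I) it equals $1$ at $t=u_1=\dots=u_{r-1}=0$. So in that case, for generic parameters, $\K$ has a simple pole along every component of $\Delta=0$ and no other poles.
\end{thm}

\begin{proof}
Each coefficient of $N\K$ is meromorphic on $\Pi$. If it were not holomorphic, it would tend to infinity at some point, contradicting Lemma \ref{pole}. The same lemma shows that the coefficients have no common zero.

Put
\[
\Theta=\prod_{i,j}(x_i^ry_j^r;Q)_\infty,\qquad
p_j(v)=\frac{1-x_j^rv^r}{1-x_jv}\prod_{i>j}(1-x_i^rv^r),\qquad P=\prod_jp_j(y_j),
\]
so that $\Theta=P\Delta$. Multiplication by $\Theta$ commutes with $\Sigma$. So, in terms of $H=N\Theta\K$, equation \eqref{fe} becomes
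\begin{equation}\label{feH}
H=p_1(y_1)\,\Sigma\,\om^{*}H .
\end{equation}
Applying this $n$ times gives $H(x;y)=\mathcal A(y)H(x;qy)$, where the operator $\mathcal A(y)$ is a polynomial in $y$ of degree at most $\ell=rn^2$.

Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. By \eqref{Smon}, $S_i$ has norm $O(m+1)$ on $\PP_m$. Hence, uniformly on compact subsets of $\Pi$,
\[
\|H^{[m]}\|\le \mathrm{const}\cdot(m+1)^{n^2}|q|^m\sum_{k=0}^\ell\|H^{[m-k]}\| .
\]
For any $\delta>0$ and all large $m$, this gives $\|H^{[m]}\|\le\delta\max_{1\le k\le\ell}\|H^{[m-k]}\|$. So $\|H^{[m]}\|^{1/m}\to0$ locally uniformly on $\Pi$. Thus $H$ is entire, and so is $\Sigma\om^*H$.

It follows that $N\Delta\K=H/P$ is meromorphic. Its poles lie on hypersurfaces $x_iy_j=\zeta$ with $i\ge j$ and $\zeta^r=1$. By \eqref{feH} there are none with $j=1$. Both $\Delta$ and, by (d), $\K$ are invariant under
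\[
(x;y)\mapsto(qx_n,x_1,\dots,x_{n-1};\,q^{-1}y_n,y_1,\dots,y_{n-1}).
\]
So a pole along $x_iy_j=\zeta$ with $i\ge j\ge2$ would give a pole along $x_{i-1}y_{j-1}=\zeta$. By induction on $j$ there are no poles.

Finally let $t=u_1=\dots=u_{r-1}=0$ in case (I), so that $N=1$. By Proposition \ref{product} it suffices to check that $P$ satisfies \eqref{feH}. We have $\Sigma=S_1\cdots S_{n-1}Z_n$ and
\[
Z_n\om^*P=p_1(y_2)\cdots p_{n-1}(y_n).
\]
For $0\le a<r$, \eqref{colour} gives $S_jx_j^a=x_{j+1}^a$ and $S_j(x_j^ax_{j+1}^r)=0$. So $S_j\,p_j(v)=p_{j+1}(v)$. Also $S_j$ commutes with multiplication by $p_i(v)$ for $i\ne j,j+1$. Applying $S_{n-1},\dots,S_1$ in turn, we obtain $\Sigma\om^*P=p_2(y_2)\cdots p_n(y_n)$, as required.
\end{proof}

For $r=1$, the evaluation at $t=0$ is also a special case of the Cauchy identity of Mimachi and Noumi \cite{MN}.

\section{Other reflection groups}

Let $W\subset GL(V)$ be any finite complex reflection group, possibly with fixed vectors. Let $\nabla_\xi$, $\xi\in V$, be its Dunkl operators \cite{DO} for some multiplicity. Say that they \emph{have a $q$-analogue} if there exist
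\begin{itemize}
\item a group $G$ with $W\subset G\subset GL(V)$ which has a diagonalizable subgroup of finite index, and
\item commuting operators $D_\xi(q)$ on $\C[V]$, each a finite sum $\sum_{g\in G}f_g\,g$ with rational coefficients $f_g$,
\end{itemize}
such that $(1-q)^{-1}D_\xi(q)f\to\nabla_\xi f$ pointwise as $q\to1$, for every polynomial $f$. The first condition says that the shifts are multiplicative in some linear coordinates and are compatible with $W$. Additive shifts on $V$, and Cherednik's operators on a torus, fall outside this definition.

\begin{thm}\label{nogo}
For any multiplicity, the Dunkl operators of $W$ have a $q$-analogue if and only if, in suitable coordinates, $W$ is a direct product of groups $G(r,p,n)$ acting on disjoint sets of variables. In particular no exceptional group of \cite{ST} has one, even after adjoining variables on which it acts trivially.
\end{thm}

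\begin{proof}
Sufficiency follows from Theorem \ref{commute} and \eqref{limit}, with $G$ the group of all monomial matrices. Note that $Z_i$ is a linear combination of the substitutions $x_i\mapsto\zeta x_i$.

Conversely, suppose that a $q$-analogue exists. Intersecting conjugates gives a normal diagonalizable subgroup $G_0\subset G$ of finite index. Suppose that some weight space of $G_0$ has dimension at least two. A ratio of two coordinates on it is a non-constant rational function fixed by $G_0$. Its $G$-orbit is finite, so some elementary symmetric function $h$ of the orbit is non-constant. This $h$ is $G$-invariant.

Write $h=f_1/f_2$ with polynomials $f_1,f_2$. Then $D_\xi(q)f_1=h\,D_\xi(q)f_2$, and in the limit $\nabla_\xi f_1=h\nabla_\xi f_2$. But $h$ is $W$-invariant, so $\nabla_\xi(hf_2)=h\nabla_\xi f_2+f_2\,\partial_\xi h$. Thus $\partial_\xi h=0$ for every $\xi$, a contradiction.

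So the weight spaces are lines, and $W$ permutes them. A monomial reflection either rescales one coordinate or has the form $s_{ij}^\zeta$ with $\zeta\in\C^*$. Hence $W$ is a direct product over its orbits on the coordinate lines. An orbit of size one gives a cyclic group $G(r,1,1)$.

On an orbit of size $n\ge2$, the reflections $s_{ij}^\zeta\in W$ define a connected graph. Rescale the coordinates along a spanning tree, so that $W$ contains all permutations of them. The $\zeta$ with $s_{12}^\zeta\in W$ then form the group of $r$th roots of unity for some $r$. The eigenvalues of the diagonal reflections generate a subgroup of it, of order $r/p$ say. These reflections generate $G(r,p,n)$.
\end{proof}

\end{document}
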